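\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}

\title{Algebraic Conjugacy and the Gap to the Min-Cut Bound\\ of the $K\times K\times K$ Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which $K\times K\times K$ interference channels with constant coefficients have $K$ degrees of freedom (DoF). For a fully connected, full rank $2\times2\times2$ channel, the condition is that the cross ratios of the two hops be Galois conjugates or both transcendental. For every channel that falls short, we find the DoF loss up to a factor depending only on $K$. For almost all channels, the sum capacity at power $P$ is
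\[
K\log P-\Theta\big((\log P)^{1-1/((K-1)^2+1)}\big),
\]
which is $2\log P-\Theta(\sqrt{\log P})$ when $K=2$. We also identify all channels whose gap to the min-cut bound stays bounded. The converses hold for arbitrary codes and rest on an entropy inequality for polynomial dilates.
\end{abstract}

\section{Introduction}

The two-hop network with $K$ sources, $K$ relays and $K$ destinations, each with one antenna, is the basic model in which relaying and interference must be handled together. It is called the $K\times K\times K$ interference channel (IC). For almost all constant channel coefficients its DoF equal the min-cut value $K$. This statement does not decide whether a given channel has $K$ DoF, and it locates the capacity only up to an unspecified $o(\log P)$ term. We address both points, after recalling three lines of earlier work.

\subsection*{Aligned Neutralization Approach}
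Gou, Jafar, Jeon and Chung \cite{GJJC} introduced aligned interference neutralization and proved that the $2\times2\times2$ IC has 2 DoF almost surely. Shomorony and Avestimehr \cite{SA} obtained $K$ DoF almost surely for every $K$ by aligned network diagonalization. In their scheme the relays replace monomials in the entries of the first hop by the same monomials in the entries of the inverse of the second hop. For constant channels both papers use real interference alignment \cite{Motahari}, whose exceptional set is not explicit. Hong and Caire \cite{HC} gave a finite field version for $K=2$, under a condition on the degrees of two minimal polynomials.

Converses below the min-cut are known for certain partially connected networks \cite{SA2} and for linear relays \cite{IFA}. We are not aware of one for a fully connected, full rank $2\times2\times2$ IC with arbitrary relays and full channel knowledge.

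\subsection*{Arithmetic Approach}
For the single hop IC with three or more users, Etkin and Ordentlich \cite{EO} used additive combinatorics to show that nonzero rational coefficients lose DoF, while certain irrational algebraic coefficients do not. Entropy formulas for the DoF and conditions for achieving $K/2$ were developed in \cite{WSV,SB,Gul}. We will see that in two hops the deciding factor is how the arithmetic of one hop compares with that of the other.

\subsection*{Constant Gap Approach}
A relay network with a single flow achieves its min-cut within a constant \cite{ADT}. Constant gap approximations are also known for the X channel outside an outage set \cite{NM}, and for the ergodic capacity of a class of fading two-hop networks \cite{JWG}. In contrast, Li and \"Ozg\"ur \cite{LO} showed that vector space alignment in the single hop IC can approach its DoF limit only slowly. Their bound does not apply to general codes.

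\subsection*{Main Question - Which Channels Reach the Min-Cut, and How Closely?}
Let $F,G\in\C^{K\times K}$, $K\ge2$, be the matrices of the two hops, and let $C_\Sigma(P)$ be the sum capacity at power $P$. Logarithms are in base 2. Put
\[
\Delta(P)=K\log P-C_\Sigma(P),\qquad
\underline d=\liminf_{P\to\infty}\frac{C_\Sigma(P)}{\log P},\qquad
\overline d=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\log P}.
\]
The min-cut bound gives $\Delta(P)\ge-O(1)$, and \cite{GJJC,SA} give $\Delta(P)=o(\log P)$ for almost all $(F,G)$. We ask for which channels $\Delta(P)=o(\log P)$, for which $\Delta(P)=O(1)$, and how large $\Delta(P)$ is for a generic channel.

\subsection*{Main Result - The Two Hops Must Be Conjugate}
Call the network \emph{matched} if $F$ and $G$ are invertible and $B=G^{-1}$ has its zero entries in the same positions as $F$. In a matched network, join source $j$ to relay $i$ when $F_{ij}\ne0$. If this graph is disconnected, the network is a disjoint union of smaller ones whose sum capacities add. We therefore lose nothing by assuming that matched networks are connected.

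Fix a spanning tree of the graph. By scaling rows and columns, make every tree entry of $F$ and of $B$ equal to 1. The other nonzero entries of $F$ and of $B$, listed in the same order, form vectors
\[
a=(a_1,\dots,a_\tau),\qquad b=(b_1,\dots,b_\tau),\qquad \tau\le(K-1)^2 .
\]
For a nonzero $p\in\Z[t_1,\dots,t_\tau]$, let $\|p\|$ be the sum of the absolute values of its coefficients. Define the \emph{size} of $p$ and the \emph{separation} of the network by
\[
\sigma(p)=1+\deg p+\log\|p\|,\qquad
\mu=\min\{\sigma(p):\ p\text{ vanishes at exactly one of }a,b\}.
\]
We set $\mu=\infty$ if there is no such $p$, and $\mu=1$ if the network is not matched.

\begin{theorem}\label{thm:dof}
There are constants $c_K,C_K>0$, depending only on $K$, such that for all $F$ and $G$,
\[
\frac{c_K}{\mu}\le K-\overline d\le K-\underline d\le\frac{C_K}{\mu}.
\]
In particular, the network has $K$ DoF if and only if it is matched and $a$ and $b$ satisfy the same polynomial equations over $\Q$.
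\end{theorem}

\begin{theorem}\label{thm:generic}
For almost all $(F,G)$, with implied constants depending on the channel,
\[
\Delta(P)=\Theta\big((\log P)^{\tau/(\tau+1)}\big)\quad\text{as }P\to\infty,\qquad\text{where }\tau=(K-1)^2 .
\]
\end{theorem}

\begin{theorem}\label{thm:const}
We have $\Delta(P)=O(1)$ if and only if the network is matched and one of the following holds:
\begin{enumerate}
\item $b=a$, or $b$ is the complex conjugate $\bar a$;
\item all coordinates of $a$ are algebraic and $\mu=\infty$, that is, $b$ is a Galois conjugate of $a$.
\end{enumerate}
For every other channel, $\limsup_{P\to\infty}\Delta(P)/\sqrt{\log P}>0$.
\end{theorem}

For the network studied in \cite{GJJC} these results read as follows.

\begin{corollary}\label{cor:two}
Let $K=2$, and let $F,G$ be invertible with nonzero entries. Put
\[
a=\frac{F_{11}F_{22}}{F_{12}F_{21}},\qquad b=\frac{G_{11}G_{22}}{G_{12}G_{21}}.
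\]
\begin{enumerate}
\item If $b\in\{a,\bar a\}$, or if $a,b$ are algebraic with the same minimal polynomial, then $C_\Sigma(P)=2\log P-O(1)$.
\item If $a,b$ are transcendental and $b\notin\{a,\bar a\}$, there are 2 DoF but $\Delta(P)$ is unbounded. For almost all such pairs, $C_\Sigma(P)=2\log P-\Theta(\sqrt{\log P})$.
\item In all other cases, $2-\overline d$ and $2-\underline d$ are within absolute constant factors of $1/\min\{\sigma(q_a),\sigma(q_b)\}$. Here $q_x$ is the minimal polynomial of $x$ over $\Z$, and $\sigma(q_x)=\infty$ if $x$ is transcendental.
\end{enumerate}
\end{corollary}

For example, $(a,b)=(\sqrt2,-\sqrt2)$ gives a bounded gap, $(\pi,e)$ gives 2 DoF with an unbounded gap, and each of $(2,3)$, $(\sqrt2,\sqrt3)$, $(\sqrt2,\pi)$ gives fewer than 2 DoF.

An informal argument explains the condition. After scaling, the two relays hear $x_1+x_2$ and $x_1+ax_2$. To deliver $f(x_1)$ and $f(x_2)$ free of interference, they must send $f(x_1)+f(x_2)$ and $f(x_1)+bf(x_2)$. This is possible when $f$ is additive and $f(ax)=bf(x)$. For $(\sqrt2,-\sqrt2)$, the map $f(u+v\sqrt2)=u-v\sqrt2$ does the job. For $(2,3)$ we would need $2f(x)=3f(x)$, so $f=0$. In general $f(p(a)x)=p(b)f(x)$ for every integer polynomial $p$. Hence $f$ cannot tolerate noise if $p(a)$ is tiny and $p(b)$ is not. The converse proves a quantitative form of this statement for arbitrary codes, with a loss that is only linear in $\sigma(p)$.

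\section{Channel Model}

In each channel use, relay $i$ receives $Y_i$ and destination $j$ receives $V_j$, where
\[
Y_i=\sum_{j=1}^K F_{ij}X_j+Z_i,\qquad V_j=\sum_{i=1}^K G_{ji}U_i+N_j .
\]
Here $X_j$ is sent by source $j$ and $U_i$ by relay $i$. The noises are i.i.d.\ circularly symmetric complex Gaussian with unit variance. The matrices $F,G$ are constant and known to all nodes. Source $j$ encodes a uniform message $W_j$ for destination $j$, and the messages are independent. The relays are full duplex, and $U_i$ is any function of the past values of $Y_i$. Every transmitter has average power at most $P\ge1$. The sum capacity is the supremum of the sum rates achievable with vanishing error probability.

If $F$ or $G$ is singular, the min-cut bound gives $\overline d\le K-1$, and the theorems hold trivially. From now on both are invertible.

The scaling of rows and columns in a matched network amounts to rescaling the input or output of each node. We always make this change, so that
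\[
F=\Gamma(a),\qquad B=\Gamma(b),
\]
where each entry of $\Gamma(t)$ is $0$, $1$ or a variable $t_k$. The noise variances then become fixed positive numbers, and the power limits become fixed multiples of $P$. Our proofs use nothing more about them.

Constants in $O_K(\cdot)$ depend only on $K$. Constants in $O(\cdot)$ may depend on the channel, but not on $P$, the code or the polynomial under consideration.

For an integer $s\ge1$, let $\cP_s$ be the set of integer polynomials in $t_1,\dots,t_\tau$ with degree less than $s$ in each variable and coefficients in $[-2^s,2^s]$. For $\tau\ge1$,
\begin{equation}\label{eq:size}
\sigma(p)\le(2\tau+1)s\qquad(0\ne p\in\cP_s).
\end{equation}

\section{Aligned Neutralization by Conjugation}\label{sec:ach}

This section proves the upper bounds on $\Delta(P)$. We may assume the network is matched. If $b=a$, the relays forward $Y_i$ and the destinations receive $X+GZ+N$. If $b=\bar a$, they forward $\overline{Y_i}$ and the destinations receive $\overline X+G\overline Z+N$. In both cases $\Delta(P)=O(1)$. This covers $\tau=0$, so let $\tau\ge1$.

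\subsection{The scheme}

The relays substitute $b$ for $a$, as in \cite{GJJC,SA}. In addition, we superpose $m$ layers with randomly chosen weights. This is what allows us to treat every channel.

Let $\cR=\{(p(a),p(b)):p\in\Q[t_1,\dots,t_\tau]\}\subset\C^2$. Write its elements as $x=(x',x'')$, and put $t_kx=(a_kx',b_kx'')$. We use the same notation componentwise on $\cR^m$. A pair of finite sets $\cB,\cD\subset\cR$ with $|\cB|\ge2$ is \emph{admissible} if
\begin{itemize}
\item $\cD$ contains every sum of at most $4K$ terms of the form $\pm x$ or $\pm t_kx$ with $x\in\cB$, and
\item no nonzero element of $\cD$ has a zero coordinate.
\end{itemize}
For $m\ge1$ define
\[
\Lambda'=\max_{x\in\cD}|x'|,\qquad E'=(\Lambda')^2\sum_{0\ne r\in\cD^m}|r'|_\infty^{-2},
\]
and define $E''$ in the same way from the second coordinates.

\begin{lemma}\label{lem:scheme}
There is a constant $c_0$, depending only on the channel, such that for every admissible pair and every $m\ge1$,
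\[
C_\Sigma(P)\ge Km\log|\cB|-c_0\qquad\text{whenever}\qquad P\ge c_0m^2\max\{E',E''\}.
\]
\end{lemma}

To prove the lemma, choose $\theta_1,\dots,\theta_m$ independently and uniformly in the unit disc. For $0\ne r\in\cD^m$, the probability that $|\sum_l\theta_lr'_l|<\eta$ is at most $\eta^2/|r'|_\infty^2$. With $\eta^2=(\Lambda')^2/(2E')$, these probabilities sum to at most $1/2$. Fix $\theta$ for which none of the events occurs, and put $\phi(r)=\eta^{-1}\sum_l\theta_lr_l'$. The map $\phi:\cR^m\to\C$ is additive, and
\[
\phi(t_kr)=a_k\phi(r),\qquad 1\le|\phi(r)|^2\le2m^2E'\quad(0\ne r\in\cD^m).
\]
In the same way we obtain an additive map $\psi$ with
\[
\psi(t_kr)=b_k\psi(r),\qquad 1\le|\psi(r)|^2\le2m^2E''\quad(0\ne r\in\cD^m).
\]

We also use the following fact. A discrete complex random variable whose values are at mutual distance at least 1, and whose second moment is $O(1)$, has entropy $O(1)$. To see this, add independent noise uniform on a disc of radius $1/2$ and apply the Gaussian bound on differential entropy.

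\subsubsection*{Sources:}
Source $j$ picks $x_j$ uniformly from $\cB^m$ and sends $\phi(x_j)$.

\subsubsection*{Relays:}
Relay $i$ receives $\phi(y_i)+Z_i$, where $y_i=\sum_j\Gamma_{ij}(t)x_j$. Among the possible values of $y_i$, it finds one, $\hat y_i$, whose image under $\phi$ is nearest to the received signal. It sends $\psi(\hat y_i)$ in the next channel use. All power constraints hold if $c_0$ is large.

The error $e_i=\hat y_i-y_i$ satisfies $|\phi(e_i)|\le2|Z_i|$. Any two possible values of $e_i$ differ by an element of $\cD^m$, so their images under $\phi$ are at least 1 apart. Hence $H(e_i)=O(1)$.

\subsubsection*{Destinations:}
Since $\psi(y_i)=\sum_jB_{ij}\psi(x_j)$ and $GB=\Id$,
\[
V_j=\psi(x_j)+\sum_iG_{ji}\psi(e_i)+N_j .
\]
Given $e=(e_1,\dots,e_K)$, destination $j$ knows $\psi(x_j)+N_j$. Its nearest point estimate of $x_j$ then has an error of entropy $O(1)$, by the argument used at the relays. Therefore
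\[
H(x_j|V_j)\le H(e)+H(x_j|V_j,e)=O(1).
\]
The end-to-end channel is memoryless. With independent random codes, all users simultaneously achieve the rates $I(x_j;V_j)=m\log|\cB|-O(1)$. This proves Lemma \ref{lem:scheme}.\qed

\subsection{Arbitrary channel coefficients}

We prove $K-\underline d\le C_K/\mu$. Let $\cB_s$ be the image of $\cP_s$ in $\cR$, let $\beta(s)=\log|\cB_s|$, and let $q=\lceil\log4K\rceil$. By \eqref{eq:size}, the pair $(\cB_s,\cB_{s+q})$ is admissible if $(2\tau+1)(s+q)<\mu$. For fixed $s$, both $E'$ and $E''$ are at most $|\cB_{s+q}|^m$ times a number independent of $m$. Taking the largest $m$ allowed by Lemma \ref{lem:scheme} and letting $P\to\infty$ gives
\begin{equation}\label{eq:ratio}
\underline d\ge K\beta(s)/\beta(s+q).
\end{equation}

Every polynomial in $\cP_{2s}$ can be written as
\[
\sum_{\epsilon\in\{0,1\}^{\tau+1}}2^{s\epsilon_0}t_1^{s\epsilon_1}\cdots t_\tau^{s\epsilon_\tau}p_\epsilon,\qquad p_\epsilon\in\cP_s .
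\]
Thus $\beta(2s)\le2^{\tau+1}\beta(s)$. Let $\ell$ be a positive integer with $2(2\tau+1)q\ell<\mu$. The product of $\beta(s+q)/\beta(s)$ over $s=q\ell,q(\ell+1),\dots,q(2\ell-1)$ is at most $2^{\tau+1}$. One factor is therefore at most $2^{(\tau+1)/\ell}$, and \eqref{eq:ratio} gives
\[
K-\underline d\le K\big(1-2^{-(\tau+1)/\ell}\big)\le K(\tau+1)/\ell .
\]
If $\mu=\infty$, let $\ell\to\infty$. Otherwise take the largest allowed $\ell$. If there is no allowed $\ell$, then $\mu=O_K(1)$ and the claim is trivial.

\subsection{Generic channel coefficients}

For finer results we need a better bound on $E'$. Suppose we have positive numbers $\eta_1,\dots,\eta_u$, a finite set $\cD^+\supseteq\cD$, and sets $\cQ_1,\dots,\cQ_{u-1}\subset\cR$ such that:
\begin{itemize}
\item $\cD+\cQ_v\subseteq\cD^+$;
\item distinct elements of $\cQ_v$ have first coordinates at least $2\eta_v$ apart;
\item $|x'|\ge\eta_u$ for every nonzero $x\in\cD$.
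\end{itemize}
The translates $x+\cQ_v$ with $x\in\cD$ and $|x'|<\eta_v$ are disjoint. So there are at most $|\cD^+|/|\cQ_v|$ such $x$. Grouping the nonzero $r\in\cD^m$ by the least $v\ge0$ with $|r'|_\infty\ge\eta_{v+1}$, we get
\begin{equation}\label{eq:energy}
E'\le(\Lambda')^2|\cD^+|^m\Big(\eta_1^{-2}+\sum_{v=1}^{u-1}\eta_{v+1}^{-2}|\cQ_v|^{-m}\Big).
\end{equation}
The same bound applies to $E''$ with the second coordinates.

We use the following theorem of Amoroso \cite{Amoroso}; see also \cite{Mik08}.
\begin{quote}
\emph{For almost every $\xi\in\C^\tau$ there is a constant $C(\xi)$ such that $\log|p(\xi)|\ge-C(\xi)\sigma(p)^{\tau+1}$ for all nonzero $p\in\Z[t_1,\dots,t_\tau]$.}
\end{quote}
It is usually stated with the degree plus the logarithm of the height in place of $\sigma(p)$, which changes only the constant.

Almost all networks are matched with all entries nonzero, so $\tau=(K-1)^2$. The map $(F,G)\mapsto(a,b)$ pulls null sets back to null sets, because $a$ together with the tree entries is a smooth coordinate system for $F$, and likewise for $G^{-1}$. We may thus assume that $a$ and $b$ satisfy Amoroso's bound. Then there is $\gamma>0$ such that
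\[
|p(a)|,\ |p(b)|\ge2\eta_v\quad(0\ne p\in\cP_v),\qquad\text{where }\eta_v=2^{-\gamma v^{\tau+1}} .
\]
In particular $\beta(s)=s^\tau\log(2^{s+1}+1)=s^{\tau+1}+O(s^\tau)$.

Take $\cB=\cB_s$, $u=s+q$, $\cD=\cB_u$ and $\cD^+=\cB_{u+1}$. Let $\cQ_v$ be the image of those polynomials in $\cP_v$ whose coefficients lie in $\{0,\dots,2^v-1\}$, so that $|\cQ_v|=2^{v^{\tau+1}}$. Fix an integer $m\ge2^{\tau+2}\gamma+1$. The $v$th term of the sum in \eqref{eq:energy} is then at most $2^{-v^{\tau+1}}$. Since $\Lambda'=2^{O(s)}$, and similarly for the second coordinates,
\[
\log\max\{E',E''\}\le ms^{\tau+1}+O(s^\tau).
\]
Choose the largest $s$ for which this bound guarantees the power condition of Lemma \ref{lem:scheme}. Then $m\beta(s)=\log P-O(s^\tau)$ and $s=O((\log P)^{1/(\tau+1)})$. This is the upper bound in Theorem \ref{thm:generic}.

\subsection{Conjugate algebraic coefficients - constant gap}

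Suppose $a$ has algebraic coordinates and $\mu=\infty$. Then $\cR$ is a number field, of degree $D$ say, and its two coordinates are embeddings into $\C$. Choose a $\Q$-basis $\omega_1,\dots,\omega_D$ of algebraic integers, and let
\[
\cL_v=\Big\{\sum_ln_l\omega_l:\ n_l\in\Z,\ |n_l|\le v\Big\}.
\]
A nonzero $x\in\cL_v$ has norm at least 1 in absolute value, and all its conjugates are $O(v)$. Hence $|x'|,|x''|\ge\gamma v^{1-D}$ for a constant $\gamma>0$.

Fix a positive integer $\nu$ such that all $\nu t_k\omega_l$ have integer coordinates in this basis. For a suitable fixed integer $\nu'$ and every integer $Q\ge1$, the sets $\cB=\nu\cL_Q$ and $\cD=\cL_u$, $u=\nu'Q$, are admissible. Apply \eqref{eq:energy} with
\[
m=4,\qquad\cD^+=\cL_{2u},\qquad
\cQ_v=\lfloor u/v\rfloor\Big\{\sum_ln_l\omega_l:0\le n_l<v\Big\},\qquad
\eta_v=\tfrac{\gamma}{4}uv^{-D}.
\]
Since $\Lambda'=O(u)$ and $\sum_v(v+1)^{2D}v^{-4D}$ converges, $E'=O(Q^{4D})$. The same holds for $E''$. Also $|\cB|^4\ge Q^{4D}$. Taking $Q$ of order $P^{1/(4D)}$ in Lemma \ref{lem:scheme} gives $\Delta(P)=O(1)$. This completes the sufficiency part of Theorem \ref{thm:const}.

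\section{Converse}\label{sec:conv}

\subsection{An entropy inequality for polynomial dilates}

Call a random vector in a Euclidean space \emph{regular} if it has finite second moment and finite differential entropy. For independent $A,A'$ with $A'$ regular and $A$ of finite second moment, put
\[
\rho(A,A')=h(A+A')-h(A')=I(A;A+A')\ge0 .
\]
This depends only on the two laws, and is always computed with independent copies. For regular vectors let $\dist(A,A')=\rho(A,A')+\rho(A',A)$. Both quantities are unchanged when one invertible linear map is applied to both arguments.

We recall some standard facts \cite{Tao,KM}. For independent regular vectors, data processing gives
\[
h(A+A'+A'')-h(A'+A'')\le h(A+A')-h(A').
\]
It follows that $\rho$ and $\dist$ obey the triangle inequality, and that $\rho$ is subadditive over independent summands in its first argument. It also follows that the entropy of a sum of $r$ i.i.d.\ copies is concave in $r$. Finally, for independent copies $A_1,A_2$ of $A$,
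\begin{equation}\label{eq:neg}
\rho(-A,A)=I(A_1;A_1-A_2)\le I(A_1;A_1+A',A_2+A')\le\dist(A,A').
\end{equation}

\begin{lemma}\label{lem:key}
Let $A$ be regular, and let $T=(T_1,\dots,T_\tau)$ be commuting invertible linear maps. Put $\kappa=\rho(-A,A)+\sum_k\rho(T_kA,A)$. Then for every nonzero $p\in\Z[t_1,\dots,t_\tau]$,
\[
\rho(p(T)A,A)\le15\,\sigma(p)\,\kappa .
\]
\end{lemma}

Applying the facts above one binary digit at a time, as in Bukh's work on sums of dilates \cite{Bukh}, costs something for each digit of each coefficient of $p$. That is too weak for our theorems. We instead adapt Petridis's proof of Pl\"unnecke's inequality \cite{Petridis}, with side information in the role of a subset. Minimizing a penalized entropy functional is an idea from \cite{GGMT}. Raghavan \cite{Raghavan} used it to obtain slow growth of iterated sums, and a different entropic form of Pl\"unnecke's inequality appears in \cite{NNZ}.

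\begin{proof}
By \emph{side information} we mean a random vector $J$, jointly distributed with $A$, such that $I(A;J)<\infty$. For a list $\cC=(C_1,\dots,C_r)$ of invertible maps, with repetitions allowed, put
\[
h_J(\cC)=h\Big(\sum_kC_kA_k\,\Big|\,J_1,\dots,J_r\Big),
\]
where the $(A_k,J_k)$ are independent copies of $(A,J)$. This is finite, and it does not decrease when the list is enlarged. The product of two lists is the list of all pairwise products. Let
\[
\cS=(L_0,\dots,L_{\tau+1})=(\Id,-\Id,T_1,\dots,T_\tau),\qquad R=\|p\|,\qquad j=\deg p+\lceil2\log R\rceil+2 .
\]
Note that $j\le3\sigma(p)$.

\emph{Step 1: choice of $J$.} Consider
\[
\Phi(J)=\big[h_J(\cS)-h(A|J)\big]+\tfrac1jI(A;J).
\]
Both terms are nonnegative, and $\Phi(J)\le\kappa$ when $J$ is constant. Fix $\epsilon>0$ and choose $J$ with $\Phi(J)\le\inf\Phi+\epsilon$. Then
\begin{equation}\label{eq:J}
h_J(\cS)-h(A|J)\le\kappa+\epsilon,\qquad I(A;J)\le j(\kappa+\epsilon).
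\end{equation}
For any side information $J'$, the inequality $\Phi(J')\ge\Phi(J)-\epsilon$ reads
\begin{equation}\label{eq:min}
h_J(\cS)-h_{J'}(\cS)\le(1+\tfrac1j)\big[h(A|J)-h(A|J')\big]+\epsilon .
\end{equation}

\emph{Step 2: growth of powers of $\cS$.} Let $\cC=(C_1,\dots,C_r)$ consist of invertible maps that commute with all $L_l$, with $C_1=\Id$. Let $\cC_k=(C_1,\dots,C_k)$. Take independent copies $(A_{kl},J_{kl})$ of $(A,J)$, and write $\mathbf J$ for all the $J_{kl}$. For $k\ge2$ put
\[
E_l=\sum_{k'\le k}C_{k'}A_{k'l},\qquad\Sigma=\sum_lL_lA_{kl}.
\]
By commutativity, $\sum_lL_lE_l$ equals $C_k\Sigma$ plus the sum that defines $h_J(\cC_{k-1}\cS)$. These two terms are independent given $\mathbf J$. Hence
\begin{align*}
h_J(\cC_k\cS)-h_J(\cC_{k-1}\cS)&=I\Big(\Sigma;\sum_lL_lE_l\,\Big|\,\mathbf J\Big)\\
&\le I(\Sigma;E_0,\dots,E_{\tau+1}\,|\,\mathbf J)=h_J(\cS)-h_{J'}(\cS).
\end{align*}
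Here $J'=(E_0,J_{10},\dots,J_{k0})$, regarded as side information about $A_{k0}$. It satisfies
\[
h(A|J)-h(A|J')=I(A_{k0};E_0|\mathbf J)=h_J(\cC_k)-h_J(\cC_{k-1})<\infty .
\]
Applying \eqref{eq:min} and summing over $k$, we obtain
\[
h_J(\cC\cS)-h_J(\cS)\le(1+\tfrac1j)\big[h_J(\cC)-h(A|J)\big]+r\epsilon .
\]
Put $u_i=h_J(\cS^i)-h(A|J)$. Taking $\cC=\cS^i$ gives $u_{i+1}\le u_1+(1+\frac1j)u_i+(\tau+2)^i\epsilon$. Since $(1+\frac1j)^j-1<2$, it follows from \eqref{eq:J} that
\begin{equation}\label{eq:growth}
u_j\le2j\kappa+O_{j,\tau}(\epsilon).
\end{equation}

\emph{Step 3: absorbing $p(T)A$.} Write $p(T)=M_1+\dots+M_R$, where each $M_\nu$ is plus or minus a monomial in $T$ of degree at most $\deg p$. Every such signed monomial occurs in $\cS^j$ at least $2^{j-\deg p-1}\ge2R^2$ times. Indeed, fix the first letters of a word to give the monomial, and fill the other positions with $\pm\Id$ of the required total sign. So the sum $\Xi$ that defines $h_J(\cS^j)$ splits as
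\[
\Xi=\sum_{\nu=1}^RM_\nu\Xi_\nu+\Xi',
\]
where each $\Xi_\nu$ is a sum of $R$ copies of $A$ and no copy is used twice.

Let $f_r$ be the value of $h_J$ on the list of $r$ identity maps. By concavity, and because $\cS^j$ contains at least $R+1$ identity maps,
\[
R(f_{R+1}-f_R)\le f_{R+1}-f_1\le u_j .
\]
Let $(A_0,J_0)$ be a further independent copy, and let $\mathbf J$ now denote $J_0$ together with the side information of all copies in $\Xi$. The vector $p(T)A_0+\Xi$ is a function of $\Xi'$ and the vectors $A_0+\Xi_\nu$. These are independent given $(A_0,\mathbf J)$, and $\Xi'$ is independent of $A_0$ given $\mathbf J$. Thus
\[
I(A_0;p(T)A_0+\Xi\,|\,\mathbf J)\le\sum_\nu I(A_0;A_0+\Xi_\nu\,|\,\mathbf J)=R(f_{R+1}-f_R)\le u_j .
\]
Consequently $h(p(T)A_0+\Xi\,|\,\mathbf J)\le h(A|J)+2u_j$. Drop all summands of $\Xi$ except one copy $A_1$ with coefficient $\Id$; this cannot increase the entropy. Removing the conditioning on $(J_0,J_1)$ costs at most $2I(A;J)$. By \eqref{eq:J} and \eqref{eq:growth},
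\[
h(p(T)A_0+A_1)\le h(A)+2u_j+I(A;J)\le h(A)+5j\kappa+O_{j,\tau}(\epsilon).
\]
Let $\epsilon\to0$.
\end{proof}

\subsection{From codes to polynomials}

\begin{lemma}\label{lem:conv}
There are a constant $C$ depending only on $K$ and a constant $c_1$ depending only on the channel with the following properties, for all $P\ge1$.
\begin{enumerate}
\item If $F,G$ are invertible but the network is not matched, then $\log P\le C(\Delta(P)+c_1)$.
\item If the network is matched, then for every integer polynomial $p$ with $p(b)\ne0$,
\begin{equation}\label{eq:conv}
\log\frac{P|p(b)|^2}{1+P|p(a)|^2}\le C\sigma(p)\,(\Delta(P)+c_1).
\end{equation}
The same holds with $a$ and $b$ exchanged.
\end{enumerate}
\end{lemma}

For the proof, fix a code of length $n$ with sum rate at least $C_\Sigma(P)-1$. By Fano's inequality we may assume $H(W_j|V_j)\le n$ for all $j$. Signals now denote blocks of length $n$, and symbols without an index collect all $K$ nodes. Put
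\[
\lambda=n\log P,\qquad\delta=n(\Delta(P)+c_1).
\]
Since $\Delta$ is bounded below, we can choose $c_1$ so that each of the finitely many $O(n)$ terms below is at most $\delta$ in absolute value.

\subsubsection*{Sources and destinations:}
Let $\tilde X=X+Z'$, where $Z'$ is i.i.d.\ Gaussian noise independent of everything else. Take its variance to be a positive constant so small that $\operatorname{Cov}(FZ')\preceq\operatorname{Cov}(Z)$. Then $Y$ is a stochastically degraded version of $\tilde X$, so
\[
\sum_jH(W_j|\tilde X_j)=H(W|\tilde X)\le H(W|V)\le Kn .
\]
We have $h(\tilde X)=I(W;\tilde X)+h(Z')$ and $h(V)\ge I(W;V)+h(N)$. Together with the power constraints, these give
\begin{equation}\label{eq:basic}
h(\tilde X),\,h(V)\ge K\lambda-O_K(\delta),\qquad h(\tilde X_j),\,h(V_j)\le\lambda+O(n).
\end{equation}
Next, $\sum_jh(V_j|W_j)=\sum_j[h(V_j)-I(W_j;V_j)]\le O_K(\delta)$, and each term is at least $h(N_j)=O(n)$. Hence
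\begin{equation}\label{eq:given}
h(V_j|W_j)\le O_K(\delta),\qquad h(V|W)\le O_K(\delta).
\end{equation}

Let $A_j=(\tilde X_j,V_j)\in\C^{2n}$, and let $A_{-j}$ collect the $A_k$ with $k\ne j$. Then
\begin{equation}\label{eq:Aup}
h(A_j)\le h(\tilde X_j)+h(V_j|W_j)+H(W_j|\tilde X_j)\le\lambda+O_K(\delta).
\end{equation}
Moreover,
\begin{equation}\label{eq:Alow}
h(\tilde X_j|A_{-j}),\quad h(V_j|A_{-j}),\quad h(A_j|A_{-j})\ \ge\ \lambda-O_K(\delta).
\end{equation}
The first bound follows from $h(\tilde X_j,A_{-j})\ge h(\tilde X)+h(N_{-j})$, \eqref{eq:basic} and \eqref{eq:Aup}. The second follows in the same way from $h(V_j,A_{-j})\ge h(V)+h(Z'_{-j})$. The third follows from the first, since $h(V_j|\tilde X_j,A_{-j})\ge h(N_j)$.

\subsubsection*{Relays:}
Let $T_{ij}$ act on $\C^n\times\C^n$ by $(x,v)\mapsto(F_{ij}x,B_{ij}v)$, and put
\[
S_i=\sum_jT_{ij}A_j=(S_i',S_i''),\qquad S_i'=Y_i-Z_i+(FZ')_i,\qquad S_i''=U_i+(BN)_i .
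\]
Up to noise, $S_i$ is the pair formed by what relay $i$ hears and what it sends. We claim that
\begin{equation}\label{eq:S}
h(S_i)\le\lambda+O_K(\delta).
\end{equation}
Indeed,
\[
h(S_i)\le h(S_i')+h(S_i''|W)+I(W;S_i''|S_i').
\]
The first term is at most $\lambda+O(n)$. For the second, $h(BV|W)\le O_K(\delta)$ by \eqref{eq:given}. Conditioning on $U$ shows that the other components of $BV$ contribute at least $h((BN)_{-i}\,|\,(BN)_i)=O(n)$ to this entropy. So the second term is at most $O_K(\delta)$. Finally, $S_i''$ is a function of $Y_i$ and the independent noise $N$, so
\[
I(W;S_i''|S_i')\le I(W;Y_i|S_i')\le h(Y_i-S_i')-h(Z_i)=O(n).
\]
This proves \eqref{eq:S}.

Suppose $F_{ij}=0\ne B_{ij}$, and choose $k$ with $F_{ik}\ne0$. Then $S_i'$ is a function of $A_{-j}$, and \eqref{eq:Alow} gives
\[
h(S_i)\ge h(S_i'|A_{-k})+h(S_i''|A_{-j})\ge2\lambda-O_K(\delta).
\]
With \eqref{eq:S} this yields $\lambda\le O_K(\delta)$. The case $B_{ij}=0\ne F_{ij}$ is symmetric. This proves the first part of the lemma. From now on the network is matched.

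\subsubsection*{Making the users independent:}
The vectors $A_j$ are dependent. We remove the dependence by the resampling argument in Tao's entropic Balog--Szemer\'edi--Gowers lemma \cite{Tao}. Let $\Omega=(A_1,\dots,A_K)$. Given $\Omega$, draw $A_1^*,\dots,A_K^*$ independently, with $A_j^*$ following the conditional law of $A_j$ given $A_{-j}$.

Suppose distinct sources $j,k$ are both joined to relay $i$, so that $T_{ij}$ and $T_{ik}$ are invertible. Let $A_\circ$ collect the $A_l$ with $l\ne j,k$, and put
\[
\Sigma=T_{ij}A_j^*+T_{ik}A_k^*,\qquad S^{(l)}=S_i+T_{il}(A_l^*-A_l)\quad(l=j,k).
\]
Each $S^{(l)}$ has the law of $S_i$, and $S^{(j)}+S^{(k)}-S_i-\Sigma$ is a function of $A_\circ$. Given $A_\circ$, the vector $(A_j,A_k,A_j^*,A_k^*)$ is in affine bijection with $(\Sigma,A_j^*,S^{(j)},S^{(k)})$, with Jacobian $2^{O(n)}$. Therefore
\begin{align*}
h(A_j,A_k,A_j^*,A_k^*|A_\circ)
&\le h(\Sigma|A_\circ)+h(A_j^*|\Sigma,A_\circ)+h(S^{(j)},S^{(k)}|\Sigma,A_\circ)+O(n)\\
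&=h(A_j^*,A_k^*|A_\circ)+h(S_i,S^{(j)},S^{(k)}|A_\circ)-h(\Sigma|A_\circ)+O(n).
\end{align*}
The left side is at least $4\lambda-O_K(\delta)$ by \eqref{eq:Alow}. The first two terms on the right total at most $5\lambda+O_K(\delta)$ by \eqref{eq:Aup} and \eqref{eq:S}. Hence $h(\Sigma|\Omega)\le h(\Sigma|A_\circ)\le\lambda+O_K(\delta)$.

Write $\dist_\Omega$ and $\rho_\Omega$ for the quantities computed from the conditional laws given $\Omega$. These laws are almost surely regular. Using \eqref{eq:Alow} once more,
\begin{equation}\label{eq:close}
\mathbb E\,\dist_\Omega(T_{ij}A_j^*,T_{ik}A_k^*)=O_K(\delta).
\end{equation}

On tree edges $T_{ij}=\Id$. Following paths in the tree, the triangle inequality gives $\mathbb E\dist_\Omega(A_j^*,A_1^*)=O_K(\delta)$ for every $j$. For $j=1$, use a path to another source and back. On the $k$th edge $(i,j)$ outside the tree, $T_{ij}$ is the map
\[
T_k:(x,v)\mapsto(a_kx,b_kv).
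\]
Relay $i$ also lies on a tree edge $(i,l)$ with $l\ne j$. So \eqref{eq:close} bounds $\mathbb E\dist_\Omega(T_kA_j^*,A_l^*)$, and hence $\mathbb E\dist_\Omega(T_kA_1^*,A_1^*)=O_K(\delta)$. With \eqref{eq:neg} we conclude that
\begin{equation}\label{eq:kappa}
\mathbb E\Big[\rho_\Omega(-A_1^*,A_1^*)+\sum_k\rho_\Omega(T_kA_1^*,A_1^*)\Big]=O_K(\delta).
\end{equation}

\subsubsection*{Applying the polynomial:}
Let $(X^\flat,V^\flat)$ and $(X^\sharp,V^\sharp)$ be copies of $A_1^*$ that are independent given $\Omega$. Apply Lemma \ref{lem:key} for each value of $\Omega$ and average. By \eqref{eq:Aup} and \eqref{eq:kappa},
\begin{equation}\label{eq:upper}
h\big(X^\sharp+p(a)X^\flat,\ V^\sharp+p(b)V^\flat\,\big|\,\Omega\big)\le\lambda+O_K(\sigma(p)\delta).
\end{equation}

The noise $(Z_1',N_1)$ is independent of $(X_1,V_1-N_1,A_{-1})$. We may therefore realize $(X^\sharp,V^\sharp)$ as the sum of some vector and a copy $(Z^\sharp,N^\sharp)$ of this noise, independent of everything else. Expand the left side of \eqref{eq:upper} by the chain rule. In the first term, condition further on $X^\flat$. In the second, condition further on $X^\sharp-Z^\sharp$ and $V^\sharp$. This gives the lower bound
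\begin{multline*}
h(X^\sharp|\Omega)+h\big(p(b)V^\flat\,\big|\,Z^\sharp+p(a)X^\flat,\Omega\big)\\
=h(X^\sharp|\Omega)+h(V^\flat|\Omega)+n\log|p(b)|^2-I\big(V^\flat;Z^\sharp+p(a)X^\flat\,\big|\,\Omega\big).
\end{multline*}
Each of the two entropies on the right is at least $\lambda-O_K(\delta)$ by \eqref{eq:Alow}. The mutual information is at most
\[
h(Z^\sharp+p(a)X^\flat)-h(Z^\sharp)\le n\log(1+P|p(a)|^2)+O(n).
\]
Comparing with \eqref{eq:upper} and dividing by $n$ proves \eqref{eq:conv}. Exchanging the two coordinates in this last step, with $N^\sharp$ in place of $Z^\sharp$, exchanges $a$ and $b$. This proves Lemma \ref{lem:conv}.\qed

\subsection{Choosing the polynomial}

\subsubsection*{Arbitrary channel coefficients:}
For a network that is not matched, the first part of Lemma \ref{lem:conv} gives $K-\overline d\ge1/C$. For a matched network with $\mu<\infty$, take $p$ of size $\mu$ vanishing at exactly one of $a,b$. Dividing the appropriate form of \eqref{eq:conv} by $\log P$ gives $K-\overline d\ge1/(C\mu)$. This completes the proof of Theorem \ref{thm:dof}.\qed

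\subsubsection*{Generic channel coefficients:}
Fix any $a\in\C^\tau$. There are $2^{s^{\tau+1}}$ polynomials in $\cP_s$ with coefficients in $\{0,\dots,2^s-1\}$, and their values at $a$ lie in a disc of radius $2^{O(s)}$. By the pigeonhole principle, there is a nonzero $p_s\in\cP_s$ with
\begin{equation}\label{eq:pigeon}
|p_s(a)|^2\le2^{-s^{\tau+1}+O(s)} .
\end{equation}
To make the choice measurable in $a$, take the first minimizer of $|p(a)|$ in a fixed ordering of $\cP_s\setminus\{0\}$.

Let $0\ne p\in\cP_s$ and $0<\epsilon<1$. Within a fixed polydisc, the set of $b$ with $|p(b)|<\epsilon^{\tau s}$ has measure $O(s\epsilon^2)$. This follows by induction on $\tau$, starting from the fact that a nonzero integer has modulus at least 1. In the inductive step, factor $p$ in its last variable and apply the hypothesis to the leading coefficient. Then exclude discs of radius $\epsilon$ around the fewer than $s$ roots.

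Take $\epsilon=s^{-3}$. By the Borel--Cantelli lemma, almost every $b$ satisfies $\log|p_s(b)|\ge-3\tau s\log s$ for all large $s$. Apply \eqref{eq:conv} to $p_s$ with $s=\lfloor(\log P)^{1/(\tau+1)}\rfloor$. By \eqref{eq:size} and \eqref{eq:pigeon},
\[
s^{\tau+1}-O(s\log s)\le C(2\tau+1)s\,(\Delta(P)+c_1).
\]
Thus $\Delta(P)=\Omega(s^\tau)$ for every $a$ and almost every $b$. By Fubini's theorem, this completes the proof of Theorem \ref{thm:generic}.\qed

\subsubsection*{Transcendental channel coefficients:}
For a nonzero $f\in\Z[t]$ in one variable, put $w(f)=\deg f+\log\mathsf M(f)$, where $\mathsf M$ is the Mahler measure. Since $\mathsf M$ is multiplicative and $1\le\mathsf M(f)\le\|f\|\le2^{\deg f}\mathsf M(f)$, the function $w$ is nonnegative and additive on products, and
\begin{equation}\label{eq:mahler}
\log\|f\|\le w(f)\le\sigma(f).
\end{equation}
The next lemma combines the argument behind Gelfond's criterion \cite{Gelfond} with a rounding step in the style of Davenport and Schmidt \cite{DS}.

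\begin{lemma}\label{lem:gelfond}
Let $\alpha\in\C$ be transcendental and let $\beta\notin\{\alpha,\bar\alpha\}$. For infinitely many $s$ there is $g\in\Z[t]$ with
\[
\sigma(g)=O(s),\qquad\log|g(\alpha)|\le-s^2/40+O(s),\qquad|g(\beta)|\ge1 ,
\]
where the implied constants depend on $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Use \eqref{eq:pigeon} in one variable, with $\lfloor s/3\rfloor$ in place of $s$. For large $s$ it gives a nonzero $p$ with $w(p)\le s$ and $\log|p(\alpha)|\le-s^2/20$. By additivity, some nonconstant irreducible factor $q_s$ of $p$ satisfies
\[
\log|q_s(\alpha)|\le-s\,w(q_s)/20 .
\]
Let $f_s$ be the largest power of $q_s$ with $w(f_s)\le s$. Then $w(f_s)\ge s/2$, so $\log|f_s(\alpha)|\le-s^2/40$.

The numbers $q_s(\alpha)$ are nonzero and tend to 0. Hence $q_{s+1}\ne\pm q_s$ for infinitely many $s$, and for these $s$ the polynomials $f_s$ and $f_{s+1}$ are coprime. For any real $\Lambda$, we can then write
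\[
\Lambda(t-\alpha)(t-\bar\alpha)=uf_s+vf_{s+1}
\]
with real polynomials $u,v$ of degree at most $s+1$. Rounding their coefficients to integers gives
\[
g=\Lambda(t-\alpha)(t-\bar\alpha)+u_0f_s+v_0f_{s+1}\in\Z[t],
\]
where $u_0,v_0$ have degree at most $s+1$ and coefficients in $[-1,1]$. This gives the bound on $|g(\alpha)|$. By \eqref{eq:mahler}, the polynomial $u_0f_s+v_0f_{s+1}$ has coefficients of modulus at most $2^{O(s)}$, and the same bound holds for its value at $\beta$. A suitable $\Lambda=2^{O(s)}$ therefore gives $|g(\beta)|\ge1$ and $\sigma(g)=O(s)$.
\end{proof}

We now finish the proof of Theorem \ref{thm:const}. Suppose the channel does not satisfy its condition. If $\mu<\infty$, Theorem \ref{thm:dof} shows that $\Delta(P)$ grows like $\log P$. Otherwise, $a$ has a transcendental coordinate and $b\notin\{a,\bar a\}$.

Consider rational linear forms $\ell$ in $t_1,\dots,t_\tau$. Each of the three conditions
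\[
\ell(a)\text{ is algebraic},\qquad\ell(b)=\ell(a),\qquad\ell(b)=\overline{\ell(a)}
\]
defines a proper subspace. So some integer form $\ell$ satisfies none of them. Apply Lemma \ref{lem:gelfond} with $\alpha=\ell(a)$ and $\beta=\ell(b)$. The polynomial $p=g\circ\ell$ has size $O(s)$. For $\log P=s^2/40$ and large $s$, we have $P|p(a)|^2\le1$ and $|p(b)|\ge1$. Now \eqref{eq:conv} gives
\[
\log(P/2)\le O(s)(\Delta(P)+c_1),
\]
so $\Delta(P)=\Omega(\sqrt{\log P})$ along a sequence tending to infinity.\qed

\begin{proof}[Proof of Corollary \ref{cor:two}]
The network is matched with $\tau=1$. For the tree formed by the first row and column, the parameters are the stated $a$ and $b$, because $G$ and $G^{-1}$ have the same cross ratio. The first two cases follow from Theorems \ref{thm:dof}--\ref{thm:const}.

In the third case, each of $q_a,q_b$ that exists vanishes at exactly one of $a,b$. Any nonzero integer polynomial $p$ that vanishes at $a$ or $b$ is divisible in $\Z[t]$ by one of them, say $q$. By \eqref{eq:mahler}, $\sigma(p)\ge w(p)\ge w(q)\ge\sigma(q)/3$. So $\mu$ is within a factor 3 of $\min\{\sigma(q_a),\sigma(q_b)\}$, and Theorem \ref{thm:dof} applies.
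\end{proof}

\section{Extensions}

The three theorems also hold for real signals and coefficients, the setting of the constant channel proofs in \cite{GJJC,SA}. One replaces $\log P$ by $\frac12\log P$ in the definitions of $\Delta$, $\underline d$ and $\overline d$, and makes the following changes.

In Lemma \ref{lem:scheme}, take $\theta$ uniform on $[-1,1]^m$. The probability bound becomes $\eta/|r'|_\infty$, and the lemma holds with $E'=(\Lambda'\sum_{r\ne0}|r'|_\infty^{-1})^2$ and the analogous $E''$. The bound \eqref{eq:energy} then holds for $\sqrt{E'}$, with first powers of $\Lambda'$ and $\eta_v^{-1}$ in place of squares. Amoroso's theorem is replaced by the same statement for almost all $\xi\in\mathbb R^\tau$, due to Mikhailov \cite{Mik07}.

In the converse, Lemma \ref{lem:key} already covers real spaces. In the proof of Lemma \ref{lem:conv}, $\lambda$ and the Jacobian terms are halved. The measure $O(s\epsilon^2)$ in the Borel--Cantelli argument becomes $O(s\epsilon)$, which is still summable for $\epsilon=s^{-3}$.

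\section{Conclusion}

A constant $K\times K\times K$ IC reaches its min-cut DoF exactly when the first hop and the inverse of the second have the same zero pattern and, after scaling, the same algebraic relations. The size of the smallest relation that distinguishes them determines the order of the DoF loss. Generic channels have no such relation, but they have approximate ones at every scale, and these force a gap of order $(\log P)^{\tau/(\tau+1)}$. For $K=2$ this resembles the theorem of Conlon and Lim \cite{CL} that $|A+\lambda A|/|A|\ge\exp(c\sqrt{\log|A|})$ for finite sets of reals $A$ and transcendental $\lambda$.

We have not found the exact DoF of channels with $\mu<\infty$, nor the constant in Theorem \ref{thm:generic}. Both are determined here only up to constant factors. Time-varying channels, where a relay can pair different states of the two hops \cite{JWG}, are not covered by our converse.

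\begin{thebibliography}{99}

\bibitem{GJJC} T.~Gou, S.~A. Jafar, S.-W. Jeon, and S.-Y. Chung, ``Aligned interference neutralization and the degrees of freedom of the $2\times2\times2$ interference channel,'' arXiv:1012.2350, 2010.

\bibitem{SA} I.~Shomorony and A.~S. Avestimehr, ``Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014. arXiv:1210.2143.

\bibitem{Motahari} A.~S. Motahari, S.~Oveis Gharan, M.~A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{HC} S.-N. Hong and G.~Caire, ``Two-unicast two-hop interference network: Finite-field model,'' arXiv:1304.6123, 2013.

\bibitem{SA2} I.~Shomorony and A.~S. Avestimehr, ``Two-unicast wireless networks: Characterizing the degrees of freedom,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.

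\bibitem{IFA} I.~Issa, S.~L. Fong, and A.~S. Avestimehr, ``Two-hop interference channels: Impact of linear schemes,'' arXiv:1309.0898, 2013.

\bibitem{EO} R.~Etkin and E.~Ordentlich, ``On the degrees-of-freedom of the $K$-user Gaussian interference channel,'' arXiv:0901.1695, 2009.

\bibitem{WSV} Y.~Wu, S.~Shamai, and S.~Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.

\bibitem{SB} D.~Stotz and H.~B\"olcskei, ``Characterizing degrees of freedom through additive combinatorics,'' arXiv:1506.01866, 2015.

\bibitem{Gul} R.~G\"ul, D.~Stotz, S.~A. Jafar, H.~B\"olcskei, and S.~Shamai, ``Canonical conditions for $K/2$ degrees of freedom,'' arXiv:2006.02310, 2020.

\bibitem{ADT} A.~S. Avestimehr, S.~Diggavi, and D.~Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.

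\bibitem{NM} U.~Niesen and M.~A. Maddah-Ali, ``Interference alignment: From degrees-of-freedom to constant-gap capacity approximations,'' arXiv:1112.4879, 2011.

\bibitem{JWG} S.-W. Jeon, C.-Y. Wang, and M.~Gastpar, ``Approximate ergodic capacity of a class of fading two-hop networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{LO} C.~T. Li and A.~\"Ozg\"ur, ``Channel diversity needed for vector space interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.

\bibitem{Amoroso} F.~Amoroso, ``Polynomials with high multiplicity,'' \emph{Acta Arith.}, vol.~56, pp.~345--364, 1990.

\bibitem{Mik08} S.~V. Mikhailov, ``Transcendence type for almost all points of the $m$-dimensional complex space,'' \emph{Russian Math. Surveys}, vol.~63, no.~2, pp.~375--377, 2008.

\bibitem{Tao} T.~Tao, ``Sumset and inverse sumset theory for Shannon entropy,'' \emph{Combin. Probab. Comput.}, vol.~19, 2010.

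\bibitem{KM} I.~Kontoyiannis and M.~Madiman, ``Sumset and inverse sumset inequalities for differential entropy and mutual information,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{Bukh} B.~Bukh, ``Sums of dilates,'' \emph{Combin. Probab. Comput.}, vol.~17, pp.~627--639, 2008.

\bibitem{Petridis} G.~Petridis, ``New proofs of Pl\"unnecke-type estimates for product sets in groups,'' \emph{Combinatorica}, vol.~32, 2012.

\bibitem{GGMT} W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao, ``On a conjecture of Marton,'' \emph{Ann. of Math.}, vol.~201, pp.~515--549, 2025.

\bibitem{Raghavan} R.~Raghavan, ``Improved bounds for the Freiman--Ruzsa theorem,'' arXiv:2512.11217, 2025.

\bibitem{NNZ} C.~Nair, A.~Namayandeh, and Z.~Zhu, ``From an entropic inequality for sums in abelian groups to the theorems of Ruzsa and Pl\"unnecke,'' arXiv:2610.11614, 2026.

\bibitem{Gelfond} A.~O. Gelfond, \emph{Transcendental and Algebraic Numbers}. Dover, 1960.

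\bibitem{DS} H.~Davenport and W.~M. Schmidt, ``Approximation to real numbers by algebraic integers,'' \emph{Acta Arith.}, vol.~15, 1969.

\bibitem{Mik07} S.~V. Mikhailov, ``Transcendence type for almost all points in real $m$-dimensional space,'' \emph{Sb. Math.}, vol.~198, 2007.

\bibitem{CL} D.~Conlon and J.~Lim, ``Sums of transcendental dilates,'' \emph{Bull. London Math. Soc.}, vol.~55, 2023.

\end{thebibliography}

\end{document}
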